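\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf On the formation of the final equation in a time\\[2pt] almost proportional to its degree.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

The number of solutions of a system of algebraic equations can be read off from its exponents. Minding showed this for two unknowns (Crelle's Journal 22 (1841), 178--183; translated by Cox and Rojas, arXiv:math/0310014). By the theorem of Bernstein (Funct.\ Anal.\ Appl.\ 9 (1975)), $n$ equations in $n$ unknowns have at most $M$ isolated solutions with nonzero coordinates, where $M$ is the mixed volume of their Newton polytopes, and for general complex coefficients they have exactly $M$. The final equation thus has at most $M+1$ coefficients, and one would like to find it with not many more than $M$ operations.

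The usual methods need much more. The resultant matrices of Canny and Emiris (J.\ ACM 47 (2000)) have about as many rows as the sum of the polytopes has lattice points, which may be a higher power of $M$. The methods of Giusti, Lecerf and Salvy (J.\ Complexity 17 (2001)), of Jeronimo, Matera, Solern\'o and Waissbein (Found.\ Comput.\ Math.\ 9 (2009)) and of van der Hoeven and Lecerf (ibid.\ 21 (2021)) form the equation of an auxiliary curve, and over a finite field their cost is in general quadratic in the number of solutions. Almost linear bounds are known for triangular systems and for two unknowns; they are discussed in the postscript. For three or more unknowns I know of no published bound of this kind, even for general coefficients. I shall show that $M^{1+\varepsilon}$ is the right order for every fixed number of unknowns, whatever the shapes and dimensions of the polytopes.

Fix $n$, and consider the equations
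\[
f_1(X_1,\dots,X_n)=0,\quad\dots,\quad f_n(X_1,\dots,X_n)=0, \tag*{1.}
\]
where the $f_i$ are Laurent polynomials over a finite field $\mathbb F_q$. We are given finite sets $A_i\subset\mathbb Z^n\cap[-R,R]^n$, with $R\ge2$, whose convex hulls $P_i$ contain the exponents of the $f_i$. Let $M$ be the mixed volume of the $P_i$, normalized so that $n$ unit simplices give $1$. The $f_i$ are given by a program of additions, subtractions and multiplications which starts from constants and the $X_j^{\pm1}$. Let $L$ be its length plus $\sum|A_i|$. For equations with few terms, $L$ is $O(\log R)$ times the number of terms.

A solution is \emph{simple} if its coordinates are nonzero elements of $\overline{\mathbb F}_q$ and the Jacobian determinant does not vanish at it. A \emph{representation} of a finite set of points over a field $K$ consists of a squarefree $Q\in K[u]$ and of polynomials of lower degree, one for each coordinate, whose values at the roots of $Q$ run once through the set.

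\medskip\noindent
\textbf{Theorem.} \emph{For every fixed $n$ and $\varepsilon>0$ there is a randomized algorithm which, for arbitrary coefficients, finds with probability at least $3/4$ a representation of all simple solutions of $(1.)$, over an extension of $\mathbb F_q$ of degree $O(\log R)$, in}
\[
O\bigl(L\,(M+1)^{1+\varepsilon}\,(\log q)^{1+\varepsilon}\,(\log R)^{O(1)}\bigr) \tag*{2.}
\]
\emph{bit operations. If the $f_i$ are given as lists of terms, with exponent sets $A_i$, the factor $L(M+1)^{1+\varepsilon}$ may be replaced by $(M+N)^{1+\varepsilon}$. Here $N=\sum N_i$, and $N_i$ is the normalized volume of $P_i$ in the lattice of its own affine hull. If the characteristic exceeds $M$, the final equation $\prod(X-X_1(z))=0$, taken over the simple solutions $z$, is obtained within the same bounds.}
\medskip

When there are $M$ simple solutions, the answer itself consists of about $nM$ field elements, so the exponent of $M$ cannot be less than $1$.

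The proof has three ingredients. The polytopes are replaced by weighted degrees whose B\'ezout number is $O(M)$. The equations are then taken up one at a time, and each is exchanged for one whose exponents fit into a fixed box of volume $O(M)$. Finally, each equation is intersected with a curve cut out by its predecessors, by means of a division with remainder which uses only short expansions of the branches. The equation of this curve is never formed.

Throughout, implied constants depend only on $n$ and $\varepsilon$, and cost is measured on a random access machine. We work over a field $K\supset\mathbb F_q$ with at least $R^C$ elements, for a sufficiently large constant $C$. If $q$ is smaller than this, passing to $K$ costs $(\log R)^{O(1)}$ for each given coefficient. Varieties are considered over $\overline K$. A cost is \emph{almost linear in $S$} if it is $O((S\log|K|)^{1+\varepsilon})$ for every $\varepsilon>0$. We use freely the fast algorithms for products, greatest common divisors, Pad\'e approximants, and evaluation and interpolation on grids (von zur Gathen and Gerhard, \emph{Modern Computer Algebra}). We also use the principle that a linear algorithm can be transposed at the same cost (B\"urgisser, Clausen and Shokrollahi, \emph{Algebraic Complexity Theory}, Theorem 13.20).

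\bigskip

We begin with the polytopes. \emph{Suppose $M>0$. After a monomial change of the unknowns, multiplication of the equations by monomials, and renumbering, the $f_i$ are polynomials in new unknowns $\xi_1,\dots,\xi_n$ with the following property. There are powers of two $1=a_1\le\dots\le a_n$ and $d_1\le\dots\le d_n$, all at most $R^{O(1)}$, such that $f_i$ has weight at most $d_i$ when $\xi_j$ is given the weight $a_j$, and}
\[
e_i=\frac{d_i}{a_i}\ge1,\qquad D=e_1e_2\cdots e_n=O(M). \tag*{3.}
\]
By the weight of a polynomial I mean the largest weight of its terms.

To prove this, translate each $A_i$ so that it contains $0$. Choose in it a longest vector, then one farthest from the span of the first, and so on, until the chosen set $U_i$ spans the same space as $A_i$. Back substitution in the associated orthogonal frame shows that every element of $A_i$ is a combination of $U_i$ with coefficients at most $2^n$ in absolute value. Among the at most $n^n$ choices of $v_i\in U_i$, take one for which $V=|\det(v_1,\dots,v_n)|$ is largest. If no choice gives $V>0$, then $M=0$ and there is no simple solution. Otherwise $0<V\le M$, because $V$ is the mixed volume of the segments $[0,v_i]\subset P_i$.

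Let $\gamma_{ij}$ be the largest absolute value of the $j$th coordinate of a vector of $U_i$ in the basis $v_1,\dots,v_n$. By maximality $\gamma_{ii}=1$. I claim that the product of the $\gamma_{ij}$ round any cycle of distinct indices is $O(1)$. Suppose this known, with a bound $C_0\ge1$, for cycles of length less than $k$, and let the cycle $1,2,\dots,k$ have the product $\gamma^k$ with $\gamma\ge1$. Choose positive numbers $\sigma_i$ such that $\gamma_{i,i+1}\sigma_{i+1}/\sigma_i=\gamma$ for all $i$ modulo $k$. The numbers $\gamma_{ij}\sigma_j/\sigma_i$ have the same products round cycles as the $\gamma_{ij}$. If $j\ne i+1$, the step from $i$ to $j$, followed by the path $j,j+1,\dots,i$, closes a shorter cycle; hence $\gamma_{ij}\sigma_j/\sigma_i\le C_0$.

Now replace each $v_i$ with $i\le k$ by a vector of $U_i$ at which $\gamma_{i,i+1}$ is attained. The determinant is multiplied by a minor of order $k$, whose absolute value is at most $1$ by maximality. After scaling by the $\sigma_i$, this minor has the entries $\pm\gamma$ in the places $(i,i+1)$, and entries at most $C_0$ in absolute value elsewhere. Therefore $\gamma^k\le1+k!\,C_0^k\gamma^{k-1}$, which proves the claim.

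Let $r_i$ be the largest product of the $\gamma$'s along a path of distinct indices starting at $i$, the empty path giving $1$. If the step from $i$ to $j$ is placed before the best path from $j$, the result is either a path from $i$, or a cycle followed by such a path. Hence $\gamma_{ij}=O(r_i/r_j)$.

The map $\omega\mapsto(\langle\omega,v_j\rangle/r_j)_{j\le n}$ carries $\mathbb Z^n$ onto a lattice of covolume $V/\prod r_j$. The reduction algorithm of Lenstra, Lenstra and Lov\'asz (Math.\ Ann.\ 261 (1982)) yields a basis $\omega_1,\dots,\omega_n$ of $\mathbb Z^n$ whose images have lengths $w_j$ with $\prod w_j=O(V/\prod r_j)$. The $l$th coordinate of any $\alpha\in A_i$ in the basis $v_1,\dots,v_n$ is $O(r_i/r_l)$, and so
\[
\langle\omega_j,\alpha\rangle=O(r_iw_j).
\]
Define the $\xi_j$ by $X^\alpha=\prod\xi_j^{\langle\omega_j,\alpha\rangle}$, and shift each $A_i$ so that the least exponent of each $\xi_j$ is $0$. Take for $a_j$ a power of two within a factor $2$ of $1/w_j$. Then all monomials with exponents in $P_i$ have weight at most $d_i$, where $d_i$ is a power of two which is $O(r_i)$. It follows that $\prod d_i/\prod a_j=O(V)$.

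Multiply all $a_j$ and $d_i$ by the power of two which makes the least $a_j$ equal to $1$, and arrange both sequences increasingly. If $d_i<a_i$, the first $i$ polytopes would involve only $\xi_1,\dots,\xi_{i-1}$, contrary to $V>0$. This proves $(3.)$. The construction takes $O(\sum|A_i|)$ operations and one lattice reduction, on numbers of $O(\log R)$ digits, and it preserves the simple solutions.

\bigskip

We next choose coordinates. Call a point of $\overline K^n$ \emph{regular of order $k$} if $\xi_1\cdots\xi_n\ne0$ there, and $f_1,\dots,f_k$ vanish there with independent differentials. Let $W_k$ be the closure of the set of these points. It is empty or of pure dimension $n-k$; $W_0$ is the whole space, and $W_n$ is the set of simple solutions. For $k<n$, let $W_k^+$ be the union of the components of $W_k$ on which $f_{k+1}$ is not identically zero, and put $Y_{k+1}=W_k^+\cap\{f_{k+1}=0\}$. At a point regular of order $k$, and for each $i\le k$, the polynomials $f_1,\dots,f_{i-1}$ generate the local ideal of $W_{i-1}^+$. In particular $W_k\subset Y_k$.

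With constants taken independently at random from $K$, put
\[
x_k=\xi_k+c_k+\sum_{j<k}\bigl(c_{kj}\,\xi_j+c'_{kj}\,\xi_j^{a_k/a_j}\bigr). \tag*{4.}
\]
These are again coordinates, and giving $x_k$ the weight $a_k$ leaves the weight of every polynomial unchanged. Write
\[
I_k=\det\Bigl(\frac{\partial f_i}{\partial x_j}\Bigr)_{i,j\le k},\qquad H_k=\{x_{k+1}=\dots=x_n=0\},
\]
and put $Z_k=W_k\cap H_k$ and $Z_k^+=W_k^+\cap H_k$. \emph{With probability at least $3/4$ the following hold for all $k$ for which they make sense.}
\begin{enumerate}
\item[(a)] \emph{Every polynomial $h$ of weight at most $\nu$ satisfies on $W_k$ an equation $h^\kappa+p_1h^{\kappa-1}+\dots+p_\kappa=0$, in which $p_i$ is a polynomial in $x_{k+1},\dots,x_n$ of weight at most $i\nu$.}
\item[(b)] \emph{The product $\xi_1\cdots\xi_nI_1\cdots I_k$ has no zero on $Z_k$, and $f_{k+1}$ has no zero on $Z_k^+$.}
\item[(c)] \emph{The set $Y_k\cap H_k$ is finite, and $x_k$ takes distinct values at its points.}
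\end{enumerate}
All varieties in the proof have degree $R^{O(1)}$, by B\'ezout's inequality. Each requirement below, given the preceding choices, asks that $R^{O(1)}$ nonzero polynomials of bounded degree in the random constants should not vanish. The probability of failure is therefore $R^{O(1)}/|K|$.

For (a), introduce $\xi_0$ of weight $1$. Let $\widetilde W$ be the closure of the set of points $(\xi_0,\xi_0^{a_1}\xi_1,\dots,\xi_0^{a_n}\xi_n)$ with $\xi\in W_k$ and $\xi_0\ne0$. Its section by $\xi_0=0$ is a weighted cone of dimension at most $n-k$. Cut this cone in turn by the parts of highest weight of $x_{k+1},\dots,x_n$. Suppose that before the cut belonging to $x_l$ the dimension is at most $n-l+1$. A component of that dimension contains a point with $(\xi_1,\dots,\xi_l)\ne0$. At this point the highest part of $x_l$ is a nonzero affine function of the $c'_{lj}$, and we require that it does not vanish. Then the dimension drops at each cut, and at most the origin remains at the end. Hence the graded coordinate ring of $\widetilde W$ is a finite module over the ring generated by $\xi_0$ and the homogenizations of $x_{k+1},\dots,x_n$. The homogenization of $h$ in weight $\nu$ therefore satisfies a homogeneous monic equation, and $\xi_0=1$ gives (a).

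For (b), note that
\[
I_j\,d\xi_1\wedge\dots\wedge d\xi_n=df_1\wedge\dots\wedge df_j\wedge dx_{j+1}\wedge\dots\wedge dx_n .
\]
At a point regular of order $k\ge j$, the right side is a nonzero polynomial in the $c_{li}$. Indeed, these constants allow each $dx_l$ with $l>j$ to be $d\xi_l$ plus any combination of $d\xi_1,\dots,d\xi_j$. Taking one such point on each component, we require that $I_1\cdots I_k$ vanish identically on no component of $W_k$. The points to be avoided in (b) then form a set of dimension less than $n-k$, which does not depend on the constant terms $c_l$. These constant terms make each of the $n-k$ cuts $x_l=0$ lower its dimension, so that nothing remains.

The same cuts make $Y_k\cap H_k$ finite. This set does not depend on the constants in $x_k$, and any two of its points differ in one of $\xi_1,\dots,\xi_k$. The difference of their values of $x_k$ is thus a nonzero affine function of the $c_{kj}$, which gives (c). From now on we assume (a), (b) and (c). In the contrary case the computation is simply stopped when its time is used up.

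\bigskip

All calculations take place in algebras
\[
\mathcal A=B\otimes\Lambda,\qquad B=K[u]/(Q),\qquad \Lambda=K[s_1,\dots,s_l]/(s_1^{\ell_1},\dots,s_l^{\ell_l}), \tag*{5.}
\]
with $l\le n$ and dimension $R^{O(1)}$. Products and inverses in $\mathcal A$ have a cost almost linear in $\dim\mathcal A$. We need one further tool, the theorem of Kedlaya and Umans (SIAM J.\ Comput.\ 40 (2011), \S\S4 and 7). It says that a polynomial over a finite field, of degree less than $b$ in each of a fixed number $\nu$ of variables, can be evaluated at $S$ given points at a cost almost linear in $b^\nu+S$, and that the transposed linear map has the same cost.

The following form is obtained by their own method. \emph{For a bounded number of elements $\varphi_1,\dots,\varphi_\nu$ of $\mathcal A$, the linear map}
\[
h\longmapsto h(\varphi_1,\dots,\varphi_\nu),\qquad \deg_i h<b_i, \tag*{6.}
\]
\emph{and its transpose have a cost almost linear in $S=\dim\mathcal A+b_1\cdots b_\nu$.} The transpose takes a linear form on $\mathcal A$ to its values on all the monomials in the $\varphi_i$ within these degree bounds.

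Indeed, take $b=\lceil S^\eta\rceil$ for a small fixed $\eta>0$, and write the exponents in base $b$. Then $h$ becomes a polynomial in at most $\nu+1/\eta$ variables, of degree less than $b$ in each and with at most $b^\nu b_1\cdots b_\nu$ coefficients. It is to be evaluated at the elements $\varphi_i^{b^j}$, which we compute in $\mathcal A$ and regard as polynomials in $u,s_1,\dots,s_l$. The unreduced result is determined by its values on a grid of $O(b^{l+1}\dim\mathcal A)$ points. We evaluate these elements on the grid, apply the theorem of Kedlaya and Umans, interpolate, and reduce. The steps which depend on $h$ are linear, and each can be transposed. The total size is $S^{1+O(\eta)}$, which proves the assertion.

Let us also note the cost of evaluating the $f_i$ and their first derivatives at a point of $\mathcal A^n$ at which the $\xi_j$ are invertible. Passing from $x$ to $\xi$ and $X$ takes $O(\log R)$ operations in $\mathcal A$, and running the program with its derivatives takes $O(L)$ more.

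When the $f_i$ are lists of terms we may proceed differently. The simplex spanned by $0$ and $U_i$ lies in $P_i$, so $U_i$ generates a sublattice of index at most $N_i$ among the integer points of its span. Lattice reduction in this span, as above with all $r_j=1$, gives integral coordinates in which the widths of $P_i$ have the product $O(N_i)$. Each width is at least $1$. Apart from a monomial factor, $f_i$ and the $X_j\,\partial f_i/\partial X_j$ are thus polynomials in at most $n$ monomials, with $b_1\cdots b_\nu=O(N_i)$. By $(6.)$ they can be evaluated at a cost almost linear in $N+\dim\mathcal A$, besides $O(\log R)$ operations in $\mathcal A$.

\bigskip

The algorithm now proceeds in stages $k=1,\dots,n$. Stage $k$ produces a representation of $Z_k$ and a polynomial $g_k\in K[x_1,\dots,x_n]$ such that
\[
g_k\ \text{has weight at most}\ 2^kd_k,\qquad \deg_{x_j}g_k\le2^ke_j\quad\text{for every}\ j, \tag*{7.}
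\]
\[
g_k=J_{k-1}\,f_k\quad\text{on}\ W_{k-1}^+, \tag*{8.}
\]
where $J_k=\det(\partial g_i/\partial x_j)_{i,j\le k}$ and $J_0=1$. By $(7.)$ all the $g_k$ lie in one box of volume $O(D)$. The $f_k$ need not do so, since the degree of $f_k$ in $x_j$ may be as large as $d_k/a_j$. At the start, $Z_0$ is the origin; at the end, $Z_n$ is the set of simple solutions.

Suppose that $m=k-1$ stages are complete. At a point regular of order $m$, formula $(8.)$ shows that $g_i-J_{i-1}f_i$ lies locally in the ideal of $f_1,\dots,f_{i-1}$, for each $i\le m$. So $g_1,\dots,g_m$ vanish on $W_m$. At such a point their differentials are triangular combinations of the $df_i$, whence
\[
J_i=I_i\,J_0J_1\cdots J_{i-1}\qquad(i\le m).
\]
By (b), $J_m$ therefore has no zero on $Z_m$. The points of $Z_m$ are thus nonsingular zeros of $g_1,\dots,g_m$ on $H_m$, and by $(7.)$ and the multihomogeneous B\'ezout bound their number is $O(e_1\cdots e_m)$.

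Remove by a greatest common divisor the points of $Z_m$ at which $f_k=0$. By (b), what remains is $Z=Z_m^+$. If it is empty, then so is $W_m^+$ by (a), and there is no simple solution. Otherwise let $Q$ belong to its representation, put $B=K[u]/(Q)$, and let $\delta=\deg Q$.

Write $y=(x_1,\dots,x_m)$ and $s=(x_k,\dots,x_n)$. Since $I_m\ne0$ on $Z$, there passes through each $z\in Z$ a unique formal branch $y=y_z(s)$ of $W_m^+$. Together these branches form a point with coordinates in $B[[s]]$. Newton's iteration finds it in any algebra $(5.)$ with $O(\log\dim\Lambda+1)$ evaluations of the equations and their derivatives.

By (a), $W_m^+$ is finite over the space of the $s$, and it is unramified at all points above the origin. So every component carries one of the branches, and the trace of a polynomial $h$ with respect to this projection is
\[
\sum_{z\in Z}h(y_z(s),s). \tag*{9.}
\]
By (a) again, $h$ is integral over $K[s]$, and none of its conjugates has greater weight than $h$. Hence \emph{the series $(9.)$ is a polynomial in $s$, whose weight does not exceed that of $h$.}

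\bigskip

Both parts of the stage rest on an interpolation formula of Kronecker. With new variables $y'$, put
\[
\theta_{ij}=\frac{g_i(y_1,\dots,y_j,y'_{j+1},\dots,y'_m,s)-g_i(y_1,\dots,y_{j-1},y'_j,\dots,y'_m,s)}{y_j-y'_j},
\]
and $\Delta(y,y',s)=\det(\theta_{ij})_{i,j\le m}$; for $m=0$ we put $\Delta=1$. By $(7.)$, the weight of $\Delta$ is at most $\sum_{i<k}2^id_i\le(2^k-2)d_k$, and its degree in $y_j$ and in $y_j'$ is at most $2^ke_j$. For $\varphi=(\varphi_z)_{z\in Z}$ in $B[[s]]$, define
\[
\Phi\varphi=\sum_{z\in Z}\varphi_z(s)\,\Delta(y,y_z(s),s). \tag*{10.}
\]
This is a polynomial in $y$ with coefficients in $K[[s]]$. We have $\Delta(y,y,s)=J_m$ and
\[
\sum_j\theta_{ij}\,(y_j-y'_j)=g_i(y,s)-g_i(y',s).
\]
So $\Delta$ vanishes when two different branches are substituted for $y$ and $y'$, and
\[
(\Phi\varphi)(y_z(s),s)=\varphi_z(s)\,J_m(y_z(s),s). \tag*{11.}
\]

The determinant $\Delta$ has too many terms to be written down. Nevertheless, \emph{given $\varphi$ and the branches in $B\otimes\Lambda$, the image of $\Phi\varphi$ in $\Lambda[y]$ can be found at a cost almost linear in $e_1\cdots e_m\dim\Lambda$.}

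First we compute the sums $\mu_\alpha=\sum_z\varphi_z\,y_z^\alpha\in\Lambda$ for $0\le\alpha_j\le2^ke_j$. Consider the linear form which takes $\psi\in B\otimes\Lambda$ to the coefficient of the highest monomial of $\Lambda$ in $\sum_z\varphi_z\psi_z$. It is obtained from the power sums of the roots of $Q$ by one transposed multiplication. Its values on the monomials $y^\alpha s^\beta$ are all the coefficients of all the $\mu_\alpha$, and the transpose of $(6.)$ supplies them.

Now put $F(y)=\sum\mu_\alpha\,y_1^{-\alpha_1-1}\cdots y_m^{-\alpha_m-1}$. Then $\Phi\varphi$ is the coefficient of $(y_1'\cdots y_m')^{-1}$ in $\Delta(y,y',s)F(y')$. Let $\pi_j$ strike out all terms in which $y_j$ has a negative exponent. For a polynomial $g$ and a Laurent polynomial $E$ in $y_j$, one checks on monomials that
\[
\text{the coefficient of }\frac1{y_j'}\text{ in }\ \frac{g(y_j)-g(y_j')}{y_j-y_j'}\,E(y_j')\quad\text{is}\quad\pi_j\bigl(g\cdot(1-\pi_j)E\bigr).
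\]
The entry $\theta_{ij}$ contains none of $y_1',\dots,y_{j-1}'$ and none of $y_{j+1},\dots,y_m$. In each term of the determinant we can therefore extract the coefficients in the order $j=1,\dots,m$. With the operators $S_{ij}=\pi_j\,g_i\,(1-\pi_j)$, this gives
\[
\Phi\varphi=\sum_{\sigma\in\mathfrak S_m}\operatorname{sgn}(\sigma)\;S_{\sigma(m),m}\cdots S_{\sigma(1),1}\,F. \tag*{12.}
\]
This is a bounded number of multiplications of Laurent polynomials over $\Lambda$, in which $y_j$ has exponents $O(e_j)$. The assertion follows.

\bigskip

We can now exchange the equation $f_k=0$ for a smaller one. Define
\[
g_k(y,s)=\sum_{z\in Z}f_k(y_z(s),s)\,\Delta(y,y_z(s),s). \tag*{13.}
\]
The coefficient of each power $y^\alpha$ is a trace of the form $(9.)$. Hence $g_k$ is a polynomial, and its weight is at most $d_k+(2^k-2)d_k\le2^kd_k$. For $j\ge k$, its degree in $x_j$ is consequently at most $2^kd_k/a_j\le2^ke_j$. For $j<k$, the same bound comes from the degree of $\Delta$ in $y_j$. This proves $(7.)$. By $(11.)$, formula $(8.)$ holds on every branch, and hence on every component of $W_m^+$.

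To compute $g_k$ it suffices to take for $\Lambda$ the ring in which $x_j^{2^ke_j+1}=0$ for $j\ge k$. Then $B\otimes\Lambda$ has dimension $O(D)$. We find the branches, evaluate $f_k$ on them, and apply $(12.)$.

\bigskip

It remains to find $Z_k$. Set $x_{k+1}=\dots=x_n=0$, and write $t=x_k$ and $e=e_k$. Every component of $\mathcal C=W_m^+\cap H_k$ has dimension at least $1$, and by (a) it is finite over the $t$-line. So $\mathcal C$ is a curve, each component of which passes through a point of $Z$. We consider the places of its components, including those at infinity. By (a), a place at which $t$ is finite is centred at a point of $\mathcal C$. The places with $t=0$ are exactly the $\delta$ branches $y_z(t)$.

Let $\mathcal R$ be the ring of all functions $t^{-j}h(y,t)$ on $\mathcal C$, where $h$ is a polynomial over $K$ of weight at most $ja_k$. It contains
\[
T=t^{-1},\qquad Ty_1,\ \dots,\ Ty_m,\qquad G=t^{-e}f_k .
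\]
By (a) its elements are integral over $K[T]$, so they have poles only at the places with $t=0$. We represent them by their expansions in $B((t))$, and by the \emph{order} of an element we mean the largest order of its poles. By (b), $G$ has a pole of order exactly $e$ on every branch. It therefore has $\delta e$ zeros, counted with multiplicity. By the residue theorem, for $\varphi\in\mathcal R$,
\[
\lambda(\varphi):=\sum_{z\in Z}\operatorname*{res}_{t=0}\Bigl(\varphi_z\frac{dG_z}{G_z}\Bigr)=-\sum_{G(P)=0}\operatorname{ord}_P(G)\,\varphi(P). \tag*{14.}
\]
In particular $\lambda$ vanishes on $G\mathcal R$. We want the numbers
\[
\lambda(wT^i),\qquad 0\le i<2\delta e,\qquad w=1,\ Ty_1,\ \dots,\ Ty_m. \tag*{15.}
\]
Direct use of $(14.)$ would require $2\delta e$ terms of each of the $\delta$ branches. We avoid this by reducing the powers of $T$ modulo $G$.

Put $\rho=2^ke$ and $r=\rho+e$, so that the weight of $\Delta$ is at most $\rho a_k$. \emph{Let $\varphi\in\mathcal R$ have order at most $2r$, and let its expansion be known modulo $t^\tau$, where $\tau\ge0$. Then we can find modulo $t^\tau$ an element of $\varphi+G\mathcal R$ of order at most $r$.} Apart from the expansion of the branches and of $f_k$ to $\tau+O(e)$ terms, the cost is almost linear in $e_1\cdots e_m(\tau+e)$.

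Indeed, $\varphi/G$ has order at most $2r-e=r+\rho$. So $\psi=t^{r+\rho}\varphi/G$ lies in $B[[t]]$, and it is known at least modulo $t^r$. Compute $\Phi(\psi/J_m)$ modulo $t^r$ by $(12.)$, and let $h(y,t)$ be its representative of degree less than $r$ in $t$. The weight of $h$ is at most $\rho a_k+ra_k$, so that $U=t^{-r-\rho}h$ belongs to $\mathcal R$. By $(11.)$, $h$ agrees with $\psi$ modulo $t^r$ on every branch. Hence $\varphi/G-U$ has order at most $\rho$, and $\varphi-GU$ has order at most $\rho+e=r$. Finally, $h$ is an exactly known polynomial, which $(6.)$ evaluates on the branches to any precision. Thus no precision is lost in forming $\varphi-GU$.

The square of an element of order at most $r$, known modulo $t^\tau$, is known modulo $t^{\tau-r}$. Repeated squaring and reduction therefore cost only $r$ terms of precision at each step.

Take a small fixed $\eta>0$. Let $b$ be the least power of two exceeding $D^\eta$, and let $\nu$ be the least positive integer with $b^\nu\ge2\delta e$. Since $\delta e=O(D)$, the number $\nu$ is bounded. With $O(\log2D)$ squarings we obtain elements $T_j\in T^{b^j}+G\mathcal R$ of order at most $r$, for $0\le j<\nu$. They are known modulo $t^{r\nu b+2}$ if we start with $O(e(b+\log2D))$ terms of the branches.

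Put $\varphi_j=t^rT_j\in B[[t]]$ for $j<\nu$, and $\varphi_\nu=t^r$. If $i=\sum_{j<\nu}i_jb^j$ with $0\le i_j<b$, and if $i_\nu=\nu b-\sum_{j<\nu}i_j$, then
\[
\lambda(wT^i)=\lambda\Bigl(w\prod_{j<\nu}T_j^{i_j}\Bigr)=\sum_{z\in Z}\operatorname*{res}_{t=0}\Bigl(t^{-r\nu b}\,w\,\frac{dG}{G}\;\varphi_0^{i_0}\cdots\varphi_\nu^{i_\nu}\Bigr)_z .
\]
Both $w$ and $dG/G$ have at most simple poles. For each $w$, the right side is thus the value, at $\varphi_0^{i_0}\cdots\varphi_\nu^{i_\nu}$, of one fixed linear form on $B[t]/(t^{r\nu b+2})$. This algebra has dimension $O(bD)$, and the exponents range over a box with $O(b^2D)$ points. The transpose of $(6.)$ therefore gives all the numbers $(15.)$ at a cost almost linear in $b^2D$.

By $(14.)$ they are the first coefficients of the rational functions
\[
\sum_{i\ge0}\frac{\lambda(wT^i)}{u^{i+1}}=-\sum_{G(P)=0}\frac{\operatorname{ord}_P(G)\,w(P)}{u-T(P)}. \tag*{16.}
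\]
The denominators have degree at most $\delta e$, so Pad\'e approximation recovers these functions. The places at infinity contribute only to a pole at $u=0$. Every other zero of $G$ is centred at a point $\zeta$ of $Y_k\cap H_k$, and by (c) this point is determined by $1/t(\zeta)$. Let $\mu_\zeta$ be the sum of $\operatorname{ord}_P(G)$ over the places centred at $\zeta$. The residue of $(16.)$ at $u=1/t(\zeta)$ is $-\mu_\zeta$ for $w=1$, and $-\mu_\zeta\,u\,y_j(\zeta)$ for $w=Ty_j$.

Let $Q_1$ be the reduced denominator for $w=1$, with any factor $u$ removed. Multiplication of $(16.)$ by $uQ_1$ gives polynomials $E_w$. The formulas
\[
x_k=\frac1u,\qquad y_j=\frac{E_{Ty_j}}{u\,E_1}\pmod{Q_1}
\]
then represent the set of those $\zeta\in Y_k\cap H_k$ for which $\mu_\zeta\ne0$ in $K$.

This set contains $Z_k$. For at a point $\zeta$ of $Z_k$ we have $I_k\ne0$, so $\mathcal C$ is smooth there with the local parameter $f_k$. Moreover $t(\zeta)\ne0$, because $f_k$ has no zero on $Z$. Hence $\mu_\zeta=1$. Now remove by greatest common divisors the points at which some $\xi_j$ vanishes, and then those at which $I_k$ vanishes. By (b) no point of $Z_k$ is lost. Every remaining point is regular of order $k$ and lies in $H_k$, so it belongs to $Z_k$. This completes stage $k$.

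Each stage evaluates the equations and their derivatives $O(\log2D)$ times, in algebras of dimension $O(D^{1+O(\eta)})$. Its other steps have a cost almost linear in $D^{1+O(\eta)}$. Since $D=O(M)$ and $\eta$ is arbitrary, this gives both bounds of the theorem. The original coordinates of the points of $Z_n$ follow by $O(\log R)$ further operations in $B$. The transpose of $(6.)$ then gives the power sums of the values of $X_1$. If the characteristic exceeds $M$, the final equation follows from them by one exponential of a power series. The theorem is proved.

\bigskip

As an example, let $d$ be a power of two, and let three equations have for their polytopes the boxes with the sides
\[
(d,\ d,\ 0),\qquad(d^2,\ d^2,\ 1),\qquad(d^3,\ d^3,\ d).
\]
The product of the total degrees is about $8d^6$, and the sum of the boxes has volume about $d^7$. The mixed volume is the permanent of the three rows, namely $4d^4$. We may take the weights $1,1,d^2$ and $(d_1,d_2,d_3)=(2d,4d^2,4d^3)$, so that $(e_1,e_2,e_3)=(2d,4d^2,4d)$ and $D=32d^4$.

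The second equation has degree of the order $d^2$ in $x_1$, but $g_2$ has degree $O(d)$. Without this exchange, the interpolating polynomials of the last stage would have about $d^5$ coefficients; with it they have $O(d^4)$. If the equations have few terms, their simple solutions are thus found in time $d^{4+\varepsilon}$ over a fixed field, where a quadratic method needs $d^8$.

The theorem also gives a count for equations whose coefficients are special, so that the mixed volume may overestimate the number of solutions. \emph{Let the equations $(1.)$ have $\theta$ terms in all, with integer coefficients of at most $h$ binary digits. Then the number of their simple solutions in $(\mathbb C^*)^n$ can be found, with probability at least $2/3$, in $O(\theta\,(M+h)^{1+\varepsilon}(\log R)^{O(1)})$ bit operations.}

To see this, clear denominators and adjoin the equation
\[
X_0X_1\cdots X_n\det(\partial f_i/\partial X_j)=1 .
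\]
The zeros of the enlarged system correspond to the simple solutions, over any field. D'Andrea, Ostafe, Shparlinski and Sombra (arXiv:1505.05814, Theorem 2.1) prove the following for a fixed number of integer polynomials in a fixed number of unknowns. If they have finitely many complex zeros, they have equally many over $\overline{\mathbb F}_p$ for all primes $p$ not dividing a certain positive integer, whose logarithm is polynomially bounded in the degrees and the number of digits of the coefficients. Here that logarithm is $(Rh)^{O(1)}$. A random prime with $O(\log Rh)$ digits therefore serves with probability as near to $1$ as we please, and we apply the theorem to the reduced equations.

The limits of the result should be stated. The number of unknowns is fixed, and the constants grow rapidly with it. Multiple solutions and components of positive dimension may be present and do not disturb the computation, but they are not found. Whether the multiple isolated solutions can be found within the bound $(2.)$ is left open here. Lastly, unlucky random choices can cause solutions to be missed. A final substitution into the equations and their Jacobian ensures that no false solution is reported, and when $M$ solutions have been found, Bernstein's theorem shows that none is missing.

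\bigskip

\textbf{Postscript.} The closest earlier results are the following. Over finite fields, almost linear algorithms were given by Poteaux and Schost for triangular systems (Comput.\ Complexity 22 (2013)), by van der Hoeven and Lecerf for the resultant of two general polynomials in two unknowns (J.\ Complexity 62 (2021)), and by Villard for the last invariant factor of the Sylvester matrix of two coprime polynomials (arXiv:2302.08891). In two unknowns these bounds are measured by the triangle or rectangle containing the exponents. All three works combine the theorem of Kedlaya and Umans with a fast normal form modulo the ideal, and they obtain such a normal form from the special shape of their systems. Safey El Din and Schost (J.\ Symbolic Comput.\ 87 (2018)) compute the nonsingular solutions of multihomogeneous systems in any number of unknowns, at a cost essentially quadratic in the multihomogeneous B\'ezout number.

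Several ideas used above are borrowed. Taking up the equations one at a time, and recovering each variety from one fibre by Newton's iteration, is the plan of Giusti, Heintz, Morais, Morgenstern and Pardo (J.\ Pure Appl.\ Algebra 124 (1998)) and of Giusti, Lecerf and Salvy. Formula $(10.)$ is Kronecker's (Monatsberichte of the Berlin Academy, 1865). Its use with traces to lower degrees is familiar from the work of Fitchas, Giusti and Smietanski, and of Krick and Pardo, on the Nullstellensatz. The projections in $(12.)$ recall the definition of residues by Tate and Beilinson. The recovery of points from sums such as $(16.)$ goes back to Prony and Kronecker, and in its present form to Rouillier and to Shoup. That a mixed volume is approximated by the volume of a suitably scaled sum of the bodies is a theorem of Gurvits (Discrete Comput.\ Geom.\ 41 (2009)). The exchange along cycles in the proof of $(3.)$ comes from weighted matroid intersection, and was applied to determinants by Brown, Laddha, Pittu, Singh and Tetali (FOCS 2022).

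What yields a bound in terms of the mixed volume is the combination of the weights $(3.)$ with the exchange $(13.)$, which confines every equation to a box of volume $O(M)$, and with the division on the curve, which takes the place of a normal form.

\end{document}
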